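\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rl}{\mathrm l}
\newcommand{\rr}{\mathrm r}
\newcommand{\rs}{\mathrm s}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[The combustion piston problem with large variation]{Shock front solutions to the piston problem for combustion Euler flows: optimal bounds on the variation of the reactant}
\author{Claude}
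\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the detonation driven by a piston in the one-dimensional combustion Euler equations with an ignition temperature. Hu and Kuang proved global well-posedness when the initial mass fraction of reactant is small in $BV\cap L^1$. We replace this by smallness in $BV+L^1$, together with an explicit bound $V$ of order one on the total variation, measured on a logarithmic temperature scale. The reactant need not be integrable, and neither its amplitude nor its variation has to be small. The uniform $BV$ estimate holds on this class of data if and only if $V<\pi-4\arctan|\kappa|$. The uniform $L^1$-stability estimate holds if and only if $V<\pi-4\arctan(\Lambda|\kappa|)$. Here $\kappa$ and $\Lambda$ are the reflection coefficient and the Doppler factor of the leading shock.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

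The Zeldovich--von Neumann--D\"oring (ZND) model for a combustible gas in a tube is
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\rho+\partial_x(\rho u)=0,\\
&\partial_t(\rho u)+\partial_x(\rho u^2+p)=0,\\
&\partial_t\big(\rho(e+\tfrac12u^2)\big)+\partial_x\big(\rho u(e+\tfrac12u^2)+pu\big)=q_0\rho Y\phi(T),\\
&\partial_t(\rho Y)+\partial_x(\rho uY)=-\rho Y\phi(T).
\end{aligned}\right.
\end{equation}
The unknown $U=(\rho,u,p,Y)$ consists of the density, velocity, pressure and mass fraction of reactant, and $q_0>0$ is the heat release. We write $U^E=(\rho,u,p)$. The gas is polytropic with exponent $\gamma>1$, so the temperature, internal energy and entropy satisfy
\[
p=(\gamma-1)c_v\rho T,\qquad e=c_vT,\qquad S=c_v\log(p\rho^{-\gamma}).
\]
Put $c_p=\gamma c_v$. The reaction rate is $\phi(T)=T^\vartheta\ee^{-\mathfrak R/T}$ above the ignition temperature $T_\ii$, where $\vartheta\ge0$ and $\mathfrak R>0$, and $\phi(T)=0$ for $T\le T_\ii$.

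A piston with velocity $u_\pp(t)$ follows the path $\chi_\pp(t)=\int_0^tu_\pp$, and the gas fills the region $x>\chi_\pp(t)$. We denote by (\emph{IBVP}) the system \eqref{euler} with the conditions
\begin{equation}\label{ibc}
U(0,x)=U_0(x),\qquad u(t,\chi_\pp(t))=u_\pp(t),
\end{equation}
where $0\le Y_0\le1$.

\begin{definition}
An \emph{entropy solution} to (\emph{IBVP}) is a $BV_{\rm loc}$ weak solution of \eqref{euler} whose traces satisfy \eqref{ibc} and for which $\partial_t(\rho S)+\partial_x(\rho uS)\ge q_0\rho Y\phi(T)/T$ as distributions.
\end{definition}

When the piston moves with constant speed $\bar u>0$ into an inert gas with state $\bar U_\rr=(\bar\rho_\rr,0,\bar p_\rr)$, it drives a shock $x=\bar\rs_{\mathfrak b}t$, behind which the state is $\bar U_\rl=(\bar\rho_\rl,\bar u,\bar p)$. This is the \emph{background solution}. We consider the detonation regime, in which the shock ignites the gas:
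\begin{equation}\label{C3}
\bar T_\rr<T_\ii<\bar T_\rl .
\end{equation}
Under \eqref{C3}, Hu and Kuang \cite[Theorem 1.1, case (C3)]{HK} obtained a global entropy solution, uniform $BV$ and $L^1$-stability estimates, and uniqueness of the limit of their approximations. They assume that the perturbations of the data are integrable and that
\begin{equation}\label{HKcond}
\TV U_0^E+\TV u_\pp+\TV Y_0+\bar u^{-1}\|Y_0\|_{L^1}\ll1 .
\end{equation}
We show that either of the two smallness conditions on $Y_0$ can be dropped, and we determine how large the variation may be.

Let $\|f\|_{BV}=\sup|f|+\TV f$. We measure the data by
\begin{equation}\label{delta}
\begin{gathered}
\delta=\|U_0^E-\bar U_\rr\|_{BV}+\|u_\pp-\bar u\|_{BV}+\|Y_0\|_{BV+L^1},\\
\|Y_0\|_{BV+L^1}=\inf_f\big(\|f\|_{BV}+\|Y_0-f\|_{L^1}\big).
\end{gathered}
\end{equation}
A particle that leaves the background shock with mass fraction $Y$ and burns at constant pressure has, at age $\theta$, the temperature $\mathcal T(\theta;Y)$ given by
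\[
\partial_\theta\mathcal T=\phi(\mathcal T)(T_b-\mathcal T),\qquad \mathcal T(0;Y)=\bar T_\rl,\qquad T_b=T_b(Y)=\bar T_\rl+q_0Y/c_p .
\]
The variation of the reactant will be measured on the scale
\[
H(Y)=\int_0^Y\sup_{\theta\ge0}\partial_Y\log\mathcal T(\theta;Y')\,dY' .
\]
Separation of variables gives $\partial\mathcal T/\partial T_b=\phi(\mathcal T)(T_b-\mathcal T)\int_{\bar T_\rl}^{\mathcal T}\phi(T)^{-1}(T_b-T)^{-2}dT$. Since $\phi$ is increasing, it follows that
\begin{equation}\label{Hbound}
(\log T_b)'\le H'\le\frac{\phi(T_b)}{\phi(\bar T_\rl)}(\log T_b)' .
\end{equation}
Thus $H$ is bi-Lipschitz on $[0,1]$, and $H(Y)\sim\log(T_b/\bar T_\rl)$ as $Y\to0$. Finally, let $M_\rl<1<M_\rr$ be the Mach numbers of the two background states relative to the shock, and set
\begin{equation}\label{thresholds}
\begin{gathered}
\kappa=\frac{2M_\rl-1-M_\rr^{-2}}{2M_\rl+1+M_\rr^{-2}},\qquad \Lambda=\frac{1+M_\rl}{1-M_\rl},\\
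V_0=\pi-4\arctan|\kappa|,\qquad V_1=\pi-4\arctan(\Lambda|\kappa|).
\end{gathered}
\end{equation}
One always has $\Lambda|\kappa|<1$ (Lemma \ref{lem:shock}), so $0<V_1\le V_0\le\pi$. Our main results are as follows.

\begin{theorem}\label{thm:main}
Assume \eqref{C3} and let $0<V<V_0$. There are constants $\epsilon,C_0,L>0$, depending only on $V$, the background solution and the parameters of the model, such that the following holds for all data with
\begin{equation}\label{hyp}
\delta\le\epsilon,\qquad \TV H(Y_0)\le V .
\end{equation}

\textup{(i)} The problem \textup{(}IBVP\textup{)} has a global entropy solution $U$ with a Lipschitz shock front $x=\chi_\rs(t)$, $\chi_\rs(0)=0$. The gas is ignited exactly behind the front, and for all $t>0$
\begin{gather}
\|(u-\bar u,p-\bar p)(t)\|_{BV(\chi_\pp,\chi_\rs)}+\|U^E(t)-\bar U_\rr\|_{BV(\chi_\rs,\infty)}+\|\dot\chi_\rs-\bar\rs_{\mathfrak b}\|_{BV(\R_+)}\le C_0\delta,\label{est1}\\
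\|\log(\rho(t)/\bar\rho_\rl)\|_{BV(\chi_\pp,\chi_\rs)}+\|Y(t)\|_{BV(\chi_\pp,\infty)}\le C_0(\delta+\|Y_0\|_{BV}).\label{est2}
\end{gather}
The solution is the unique limit of the approximations constructed in Section \ref{sec:scheme}.

\textup{(ii)} If $V<V_1$, then any two of these solutions, extended by zero behind their pistons, satisfy
\begin{equation}\label{lip}
\|U(t)-\tilde U(t)\|_{L^1(\R)}\le L\big(\|U(t_0)-\tilde U(t_0)\|_{L^1(\R)}+\|u_\pp-\tilde u_\pp\|_{L^1(t_0,t)}\big)
\end{equation}
for $t_0=0$ and all $t>0$. If moreover $Y_0,\tilde Y_0\le\epsilon$, this holds for all $0\le t_0<t$. For $V_1\le V<V_0$ the same is true with $L\ee^{Kt}$ in place of $L$, where $K$ depends on $Y_0$ and $\tilde Y_0$.
\end{theorem}

Both thresholds are exact for every background solution, and the estimates fail at the thresholds themselves.

\begin{theorem}\label{thm:sharp}
Assume \eqref{C3} and let $\epsilon,C_0,L>0$ be arbitrary.

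\textup{(i)} If $V\ge V_0$, there are data obeying \eqref{hyp} for which no entropy solution satisfies \eqref{est1}--\eqref{est2}.

\textup{(ii)} If $V\ge V_1$, there are two sets of data obeying \eqref{hyp} for which no pair of entropy solutions satisfies \eqref{est1}--\eqref{lip} with $t_0=0$ for all $t>0$.

In both cases $Y_0$ can be taken compactly supported and arbitrarily small in $L^1\cap L^\infty$.
\end{theorem}

\begin{remark}
The hypotheses of \cite{HK} imply \eqref{hyp} with $V$ and $\sup Y_0$ small. Condition \eqref{hyp} also admits a dilute mixture that fills the whole tube, thin pockets of rich mixture, and superpositions of the two. For instance, a thin slab on which $Y_0=1$ is allowed whenever $2H(1)<V_0$. For $\gamma=1.4$, in the limit of a strong shock, $V_0\approx2.59$ and $V_1\approx1.95$.
\end{remark}

\begin{remark}
Theorem \ref{thm:sharp} concerns the estimates, and it does not exclude the existence of weak solutions above the threshold. As in \cite{HK}, uniqueness means uniqueness of the limit of the scheme. The smallness of $\delta$ forces $Y_0(+\infty)$ to be small, so steady detonations with large heat release are not covered. We do not revisit the other two cases of \cite{HK}, in which the temperature never crosses $T_\ii$.
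\end{remark}

Global entropy solutions of the reacting Euler equations were constructed by Chen and Wagner \cite{CW} for the Cauchy problem and by Kuang and Zhao \cite{KZ} for the piston problem, with a rate bounded away from zero. For the piston problem with a uniform mixture, Lai \cite{Lai} and Zhang and Yu \cite{ZY} studied piecewise $C^1$ detonations. The latter paper assumes a small heat release and an equation of state whose pressure is linear in the specific volume behind the shock. Explicit bounds on the admissible variation of a stationary field appear in the work of Amadori and Corli \cite{AC} on multiphase flow. Distinct conditions on the reflection coefficients of large shocks for $BV$ and for $L^1$ estimates appear in Lewicka and Trivisa \cite{LT}.

The linear mechanism behind the number $\pi$ was found by Beli, Ignat and Zuazua \cite{BIZ}. Using almost periodic functions, they obtained a sharp threshold on the variation of the logarithm of the coefficient for a dispersive estimate for the linear wave equation. Our Lemma \ref{lem:layer} is a version of that mechanism for repeated reflections with a change of frequency. In the present problem the layered medium is produced by the reaction, the waves are nonlinear, and a free boundary returns them to the layer.

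There are two main difficulties. First, if $Y_0\notin L^1$, the usual fractional step method creates and cancels an infinite amount of waves, and if $\TV Y_0$ is of order one, it creates acoustic waves of order one. We therefore build the reaction into the approximate solution, in the spirit of Liu \cite{Liu}. The $BV$-small part of the reactant burns as a steady ZND profile, and the $L^1$-small part burns at constant pressure. Only the mismatch generates waves, and their reflections are controlled by two trigonometric weights. Second, two detonations with different positions differ by a source that does not decay. We remove it by shifting time along each particle path. We then estimate the difference of the solutions by means of an averaged matrix, following Hu and LeFloch \cite{HL}, with flux estimates that play the role of the weights of Bressan, Liu and Yang \cite{BLY}.

Section \ref{sec:hom} collects facts on the homogeneous system, and Section \ref{sec:scheme} describes the approximations. Existence is proved in Section \ref{sec:exist}, stability and uniqueness in Section \ref{sec:stab}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. In Sections \ref{sec:hom}--\ref{sec:stab}, the constants $C$ and those in $O(\cdot)$ depend only on $V$, the background solution and the model.

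\section{Homogeneous system}\label{sec:hom}

\subsection{Lagrangian coordinates}
Put $m=\int_{\chi_\pp(t)}^x\rho$, $v=1/\rho$, $z=q_0Y$, $\mathbf u=(v,u,e+\frac12u^2)$ and $F=(-u,p,pu)$. For $BV$ solutions away from vacuum, (\emph{IBVP}) is equivalent (see \cite{Wag}) to
\begin{equation}\label{lag}
\mathbf u_t+F_m=(0,0,\phi z),\qquad z_t=-\phi z,\qquad S_t\ge\phi z/T,\qquad u(t,0)=u_\pp(t)
\end{equation}
in $m>0$. The change of variables alters $\delta$ by a bounded factor and preserves total variations. The sound speed $c=\sqrt{\gamma p/v}$ satisfies
\begin{equation}\label{logc}
\log c=\frac{\gamma+1}{2\gamma}\log p-\frac{S}{2c_p}+\text{const}.
\end{equation}
The background shock has speed $\bar s=\bar\rho_\rr\bar\rs_{\mathfrak b}$. If $\bar c$ and $\bar c_\rr$ are the sound speeds behind and ahead of it, then $M_\rl=\bar s/\bar c$ and $M_\rr=\bar s/\bar c_\rr$.

For two profiles with bounded $BV$ norms and densities bounded below, we have
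\begin{equation}\label{equiv}
\|U-\tilde U\|_{L^1(dx)}\asymp\|U-\tilde U\|_{L^1(dm)}+|\chi_\pp-\tilde\chi_\pp|.
\end{equation}
Indeed, $|x(m)-\tilde x(m)|\le|\chi_\pp-\tilde\chi_\pp|+\|v-\tilde v\|_{L^1(dm)}$, while $|m(x)-\tilde m(x)|$ and $|\chi_\pp-\tilde\chi_\pp|$ are at most $C\|\rho-\tilde\rho\|_{L^1(dx)}$. Moving the argument of a function $f$ by at most $l$ changes it by at most $2l\TV f$ in $L^1$.

\subsection{Elementary wave curves}
For two states, let $\Delta f$ and $\langle f\rangle$ denote the difference and the arithmetic mean of a quantity $f$. Put $\mathbf w=\Delta\mathbf u$ and
\begin{equation}\label{roe}
\hat c=\sqrt{\gamma\langle p\rangle/\langle v\rangle},\qquad a_\pm=\hat c^{-3/2}(\Delta p\pm\hat c\,\Delta u),\qquad a_0=\frac{\gamma\langle p\rangle\Delta v+\langle v\rangle\Delta p}{\gamma-1}.
\end{equation}
The rule $\Delta(fg)=\langle f\rangle\Delta g+\langle g\rangle\Delta f$ gives $\Delta F=A\mathbf w$ and $a_i=\mathbf l_i\mathbf w$, where $A$ is the Jacobian $\partial F/\partial\mathbf u$ at $(\langle v\rangle,\langle u\rangle,\langle p\rangle)$. Its eigenvalues are $\lambda_\pm=\pm\hat c$ and $\lambda_0=0$. The $\mathbf l_i$ are left eigenvectors that depend smoothly on the two states.

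We describe a state by $W=(u,p,S,y)$, where $y$ is the unburnt proportion of the initial reactant, so that $z=z_0y$. Let $\Phi_\pm(\sigma,W)$ be the state on the Hugoniot curve of the family $\pm$ through $W$ with pressure $p+\sigma\sqrt c$. A \emph{front of strength $\sigma$} has a state $W$ ahead of it and $\Phi_\pm(\sigma,W)$ behind it. Its Rankine--Hugoniot speed is $\pm\hat c$, computed from these two states. The difference $\Phi_\pm-W$ is a smooth function of $(\sigma,p,S)$ with zero $y$-component, and
\begin{equation}\label{Phi}
\Phi_\pm(\sigma,W)=W+\sigma\mathbf e_\pm(c)+O(\sigma^2),\qquad \mathbf e_\pm(c)=(\pm c^{-1/2},c^{1/2},0,0).
\end{equation}
For $\sigma>0$ the front is an admissible shock. For $\sigma<0$ it decreases $S$ by $O(|\sigma|^3)$.

Let $\Sigma(s,W_\rr)$ be the state behind a strong shock of speed $s$ that runs into $W_\rr$. It is given by
\begin{equation}\label{RH}
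u-u_\rr=\frac{2v_\rr}{\gamma+1}\Big(s-\frac{c_\rr^2}{s}\Big),\qquad p-p_\rr=s(u-u_\rr),\qquad v-v_\rr=-\frac{u-u_\rr}{s}.
\end{equation}
The inequality $\Lambda|\kappa|<1$ in the next lemma is the stability condition of \cite{HK}.

\begin{lemma}\label{lem:shock}
Let a prime denote $\partial_s\Sigma$ at the background. Then $u',p',S'>0$, and
\[
\kappa=\frac{p'-\bar cu'}{p'+\bar cu'},\qquad \Lambda|\kappa|<1,\qquad p'u'>\frac{\bar s}2\big(u'^2-p'v'+T'S'\big).
\]
\end{lemma}

\begin{proof}
We omit the bars. From \eqref{RH}, $u',p'>0>v'$ and $p'/u'=2s/(1+M_\rr^{-2})$, which gives the formula for $\kappa$. The jump conditions also give
\[
p'=u+su',\qquad sv'=u/s-u',\qquad TS'=u^2/s .
\]
Since $v'=-p'/c^2+vS'/c_p$, we obtain
\[
u'-\frac{sp'}{c^2}=\frac us\Big(1-\frac{(\gamma-1)(p-p_\rr)}{\gamma p}\Big)>0 .
\]
Hence $s<p'/u'<c^2/s$, which is equivalent to $\Lambda|\kappa|<1$. The same three identities yield
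\[
p'u'-\frac s2(u'^2-p'v'+T'S')=\frac{u^2}2\Big(\frac{u'}u+\frac{p'}{p-p_\rr}-\frac{p'}p-\frac{v'}v\Big)>0.\qedhere
\]
\end{proof}

\subsection{Weights for the reflections}
The labels $L,R$ denote left and right limits in $m$, and $[f]=f^R-f^L$.

\begin{lemma}\label{lem:weights}
Let $0\le\varkappa<1$ and $V<\pi-4\arctan\varkappa$. There is $\epsilon_1>0$ with the following property. For every finitely supported measure $\mu\ge0$ on $(0,\infty)$ of mass at most $V/4+\epsilon_1$, there are step functions $w_\pm$ with values in $[\epsilon_1,1]$, jumping only at the atoms of $\mu$, such that
\begin{gather*}
w_-(0+)-w_+(0+)\ge\epsilon_1,\qquad w_+-\varkappa w_-\ge\epsilon_1,\\
w_+^L-w_+^R\ge(w_-^L+\epsilon_1)\mu\{m\},\qquad w_-^R-w_-^L\ge(w_+^R+\epsilon_1)\mu\{m\}\quad\text{at every }m>0.
\end{gather*}
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $\frac\pi4+\lambda+(1+\lambda)(\frac V4+\lambda)<\frac\pi2-\arctan\varkappa$. Put
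\begin{equation}\label{psi}
w_+=\cos\psi,\qquad w_-=\sin\psi,\qquad \psi(m)=\tfrac\pi4+\lambda+(1+\lambda)\mu((0,m)).
\end{equation}
For $\epsilon_1\le\lambda$, the angle $\psi$ stays in a fixed compact subset of $(\frac\pi4,\frac\pi2-\arctan\varkappa)$. Moreover $\cos\psi^L-\cos\psi^R\ge[\psi]\sin\psi^L$ and $\sin\psi^R-\sin\psi^L\ge[\psi]\cos\psi^R$. All the claims follow for small $\epsilon_1$.
\end{proof}

\subsection{The flow ahead of the shock}
This flow is inert, and we use the small data theory of \cite[Chapters 7--8]{Bre} and \cite{BLY}. Fix $\hat\lambda\in(\bar c_\rr,\bar s)$ and extend $U_0^E$ to $m<0$ by a constant. For small $\delta$, the homogeneous Cauchy problem has $h$-approximate front tracking solutions $W_\rr$, all of whose fronts have speed at most $\hat\lambda$ in modulus, with the following properties.
\begin{itemize}
\item They stay within $C\delta$ of the background state and converge to an entropy solution as $h\to0$.
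\item Their variation along any polygonal curve with $|dt/dm|<1/\hat\lambda$ is at most $C\delta$.
\item For two of them, the integrand $\mathcal D\asymp|W_\rr-\tilde W_\rr|$ of the Bressan--Liu--Yang functional has a flux $\mathcal G$ with $|\mathcal G|\le\hat\lambda\mathcal D$, and the positive part of $\mathcal D_t+\mathcal G_m$ has mass $O(h)$ per unit time.
\end{itemize}
The last property is the front-by-front estimate by which the decrease of that functional is proved.

Let $t=\tau(m)$ and $t=\tilde\tau(m)$ be polygonal curves with slopes close to $1/\bar s$. Let $t_j=\tau(m_j)$ and $m_0<m_1<\bar m$. For two sets of data of size at most $\epsilon$, we then have
\begin{multline}\label{upstream}
\int_{m_0}^{m_1}|W_\rr(\tau(m),m)-\tilde W_\rr(\tilde\tau(m),m)|\,dm+\int_{m_1}^{\bar m}|W_\rr-\tilde W_\rr|(t_1)\,dm\\
\le C\int_{m_0}^{\bar m+\hat\lambda t_1}|W_\rr-\tilde W_\rr|(t_0)\,dm+C\epsilon\sup_{[m_0,m_1]}|\tau-\tilde\tau|+Cht_1 .
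\end{multline}
For $\tilde\tau=\tau$ this is the divergence theorem for $(\mathcal D,\mathcal G)$. The cost of replacing $\tau$ by $\tilde\tau$ in $\tilde W_\rr$ is bounded by the mass of $\partial_t\tilde W_\rr$ in the strip $|t-\tau|\le\sup|\tau-\tilde\tau|$. This strip is foliated by translates of $\tau$, each uniformly transversal to the fronts and carrying variation at most $C\epsilon$.

\section{Construction of the approximate solutions to (\emph{IBVP})}\label{sec:scheme}

Assume \eqref{hyp} with $\delta>0$, and let $0<h\le\delta$. We usually suppress the index $h$.

\subsection{Splitting of the reactant}
Let $\bar S$ be the entropy of $\bar U_\rl$. We work in the box $\mathcal K$ defined by
\[
|u-\bar u|,\ |p-\bar p|,\ |s-\bar s|\le\epsilon_0,\qquad -\epsilon_0\le S-\bar S\le c_p\log\frac{T_b(1)}{\bar T_\rl}+\epsilon_0,\qquad 0\le y\le1 .
\]
Fix $\epsilon_0,k,\underline z>0$ so small that $T>T_\ii$ and $\phi\ge2k$ on $\mathcal K$, and that $c-s$ has a positive lower bound on the part $\mathcal K'$ of $\mathcal K$ where $T\le\bar T_\rl+2\underline z/c_p$.

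Choose $\alpha_0$ with $\|\alpha_0\|_{BV}+\|z_0-\alpha_0\|_{L^1}\le C\delta$. Replace $z_0$ and $\alpha_0$ by step functions with uniform error at most $h$. We do so by sampling on a common fine partition of a long interval and using the common limit at infinity beyond it. This preserves the last bound and $\TV H(Y_0)\le V$. The set
\[
\mathcal R=\{m:z_0(m)>\underline z/2\}
\]
has measure at most $C\delta$. Let $\varphi$ be a Lipschitz cutoff equal to $1$ on $[0,\underline z/2]$ and to $0$ on $[\underline z,\infty)$. Put $\alpha=\alpha_0\varphi(z_0)$ and $\beta=z_0-\alpha$. Since $\TV z_0\le C$,
\begin{equation}\label{split}
\|\alpha\|_{BV}+\|\beta\|_{L^1}\le C\delta,\qquad \|\beta\|_{BV}\le C,\qquad \alpha=0\ \text{ where }z_0\ge\underline z .
\end{equation}

Let $\Gamma(p,S,s)$ be a smooth function on $\mathcal K$ that equals $sc^2/(c^2-s^2)$ on $\mathcal K'$. Define
\begin{equation}\label{gb}
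f=\frac{\gamma-1}{\gamma p}\phi y,\qquad g=\Big(-\alpha f\Gamma,\ -s\alpha f\Gamma,\ \frac{\phi z_0y}T,\ -\phi y\Big),\qquad b=(\beta f,0,0,0).
\end{equation}
These functions do not depend on $u$. Suppose that $W_t=g$ and that $W\in\mathcal K'$ wherever $\alpha\ne0$. Set
\begin{equation}\label{D}
D=(D^u,D^p,D^S,D^y)=W_m+g/s-b .
\end{equation}
Using $v_t=-p_t/c^2+vS_t/c_p$, we find
\begin{equation}\label{consistent}
\mathbf u_t+F_m=(0,0,\phi z)+(-D^u,\ D^p,\ pD^u+uD^p),\qquad z_t=-\phi z .
\end{equation}
Thus $W$ is an exact solution where $D^u=D^p=0$.

\subsection{The algorithm}
An approximate solution has a polygonal leading shock, written $t=\tau(m)$ or $m=X(t)$, with speed $s(m)=1/\tau'(m)$. Initially $s=\bar s$. Ahead of the shock the solution is $W_\rr$, with $y=1$. Behind it there are finitely many polygonal fronts at each time. On the particle line $m$, the state starts from $\Sigma(s(m),W_\rr(\tau(m),m))$ and solves $W_t=g$ with the parameters $(\alpha,\beta,s)(m)$. It jumps by the map $\Phi_\pm(\sigma,\cdot)$ whenever a front crosses the line. With the \emph{age} $\theta=t-\tau(m)$, we have $y\le\ee^{-2k\theta}$.

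The function $W$ is piecewise Lipschitz, and it jumps across the fronts and across certain particle lines, which we call \emph{interfaces}. The \emph{defect} $d(t)$ is the measure on $[0,X(t))$ with density $(D^u,D^p)$, with atoms $([u],[p])$ at the interfaces, and with the scalar atom $u(t,0+)-u_\pp(t)$ at the piston. The fronts obey the following rules.
\begin{enumerate}
\item A front travels within $h$ of its Rankine--Hugoniot speed. As usual, this freedom is used to make the events below occur one at a time.
\item Fronts of opposite families cross with unchanged strengths. Fronts of the same family merge, and their strengths are added.
\item A front that crosses an interface has its strength divided by $\cosh r$, where $r=\frac12[\log c]$ just before the crossing.
\item A front that reaches the piston or the leading shock is removed. In the second case $s$ is increased by $2\sigma\sqrt{\bar c}/(p'+\bar cu')$. The speed $s$ changes in no other way.
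\item New fronts appear only at \emph{release times}, which are spaced between $h/2$ and $h$ apart. At such a time the density of $d$ is first concentrated on finitely many new interfaces, as explained below. At each interface we write the defect as the $(u,p)$-part of $\sigma_-\mathbf e_-(c^L)-\sigma_+\mathbf e_+(c^R)$ and issue fronts of strengths $\sigma_\pm$. From the piston we issue a $+$ front of strength $-\sqrt c\,d\{0\}$. Negative strengths are split into fans of fronts of size at most $h$.
\end{enumerate}
By \eqref{Phi}, a release replaces each atom $d\{m\}$ by $O(|d\{m\}|^2)$.

To concentrate the density, divide each interval between consecutive discontinuities into short pieces. On each piece keep $S$ and $y$, and redefine $(u,p)$ by solving $D^u=D^p=0$ from both endpoints to the midpoint. On a piece of length $l$, the jump at the midpoint is the integral of the old density up to $o(l)$. The changes of $W$, $D^S$ and $D^y$ tend to zero uniformly with $l$. We take the pieces so short that the total effect of these changes, over all release times, on each quantity estimated below is at most $h$. We do not mention them again.

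Between two release times the number of fronts does not increase. Two fronts meet at most once, and a front crosses an interface at most once. New interfaces arise only where two fronts meet, or where the leading shock meets a front or a jump of $W_\rr$, $\alpha$ or $\beta$. So there are finitely many events, and the construction continues as long as the states remain in $\mathcal K$ and the strengths remain small.

The exact speeds of two adjacent fronts of one family with strengths $\sigma,\sigma'<0$ separate them at a rate comparable to $|\sigma|+|\sigma'|$. They can therefore meet only if both strengths are $O(h)$. Hence
\begin{equation}\label{rare}
\sigma\ge-Ch\quad\text{for every front.}
\end{equation}

\subsection{Local estimates}
Put $\zeta=|\alpha|+|\beta|$.

\begin{lemma}\label{lem:local}
\textup{(a)} On the leading shock $D=-b$. Between fronts $D_t=g_WD-b_t$, with $|b_t|\le C|\beta|y$.

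\textup{(b)} When a front crosses a particle line, $D^y$ changes by $O(|\sigma|y)$. The other components of $D$ change by $O(|\sigma|)(|D^p|+|D^S|+\zeta y)$.

\textup{(c)} The meeting of two fronts creates an interface with $[W]=O(|\sigma\sigma'|)$ and $[y]=0$.

\textup{(d)} A $+$ front that crosses an interface changes $[W]$ by $\sigma\tanh r\,\mathbf e_-(c^L)$, and a $-$ front changes it by $\sigma\tanh r\,\mathbf e_+(c^R)$. The error is $O(\sigma^2)(|[p]|+|[S]|)$, and $[y]$ is unchanged.

\textup{(e)} A front that reaches the piston changes $d\{0\}$ by $-\sigma/\sqrt c+O(\sigma^2)$. A front that reaches the leading shock creates an interface with $[W]=O(|\sigma|)$, whose defect is $\kappa\sigma\mathbf e_-(\bar c)+O(|\sigma|)(|\sigma|+|s-\bar s|+\delta)$.
\end{lemma}

\begin{proof}
The state behind the leading shock is piecewise constant along it, so $W_m+g/s=0$ there. Differentiating \eqref{D} in time and using $g_Wb=0$ completes (a). Differentiating $W^{\rm new}=\Phi(\sigma,W)$ along a front of speed $\lambda$ gives
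\[
D^{\rm new}-D=(\Phi_W-I)D+(\lambda^{-1}-s^{-1})(\Phi_Wg-g^{\rm new})+b-b^{\rm new},
\]
which proves (b). The jump in (c) is a smooth function of the strengths that vanishes when either of them does. Part (d) follows from \eqref{Phi} and the identities
\[
\frac{\mathbf e_+(c^R)}{\cosh r}-\mathbf e_+(c^L)=\tanh r\,\mathbf e_-(c^L),\qquad \mathbf e_-(c^R)-\frac{\mathbf e_-(c^L)}{\cosh r}=\tanh r\,\mathbf e_+(c^R).
\]
Part (e) follows from \eqref{Phi}, rule (4) and the formula for $\kappa$ in Lemma \ref{lem:shock}.
\end{proof}

We call the events in (d) and (e) \emph{reflections}.

\section{Global existence of entropy solutions to (\emph{IBVP})}\label{sec:exist}

Let $P(t)$ be the total amount of defect produced up to time $t$. This is the sum of the absolute values of all its increments, continuous or not, including the initial defect. At a release time the old defect is erased at no cost, and the remainder counts as a new increment. Fix a time $t$ up to which the construction is defined, and suppose that
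\[
Q:=P(t)+\delta\le\epsilon_2,
\]
where $\epsilon_2$ is a small constant. Sums and suprema in time refer to $[0,t]$.

\subsection{Estimates along fronts and particle lines}
To each newly issued front attach a \emph{ray}, which follows it through all later crossings and mergers. The weight of the ray is the initial value of $|\sigma|$. The total weight is at most $CQ$, and the size of any front is at most the total weight of the rays on it. A ray crosses a particle line at most once, and two rays meet at most once. Consequently the total size of the fronts present at one time, or crossing one particle line, or removed by rule (4), is at most $CQ$. Also
\begin{equation}\label{pairs}
\sum_{\rm meetings}|\sigma\sigma'|\le CQ^2,\qquad \|s-\bar s\|_{BV}+\sup_m\|(u-\bar u,p-\bar p)(\cdot,m)\|_{BV(\tau(m),t)}\le CQ .
\end{equation}

We need the following form of Gronwall's lemma. Suppose that $x(\theta)$ and $\xi(\theta)$ vanish initially and satisfy, apart from finitely many jumps,
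\begin{equation}\label{ode}
|x'|\le C\ee^{-k\theta}(|x|+B)+C|\xi|,\qquad |\xi|'\le-2k|\xi|+C\ee^{-k\theta}(|x|+B).
\end{equation}
Suppose also that the jumps of $x$ and of $\ee^{k\theta}\xi$ have total size at most $B$. Then
\begin{equation}\label{odeconc}
|x|+\ee^{k\theta}|\xi|\le CB .
\end{equation}
Indeed, let $x^*$ be the running maximum of $|x|$. The second inequality gives $\ee^{k\theta}|\xi|\le C(B+x^*)$, and then the first gives $x^*\le CB+C\int\ee^{-k\theta}x^*d\theta$.

Let $(\mathcal S,\mathcal Y)(\theta,m)$ solve the last two equations of $W_\theta=g$ with $p\equiv\bar p$ and initial value $(\bar S,1)$. Thus $\mathcal S=\bar S+c_p\log(\mathcal T(\theta;Y_0(m))/\bar T_\rl)$. Put
\[
n(m)=\sup_t\big(|D^u|+|D^p|+|D^S|+\ee^{k\theta}|D^y|\big).
\]

\begin{lemma}\label{lem:particle}
We have
\begin{gather}
|S-\mathcal S|+\ee^{k\theta}|y-\mathcal Y|\le CQ,\label{p1}\\
\sum_{\rm fronts}\int|\sigma|\ee^{-k\theta}|dm|\le CQ,\qquad \int n\,dm\le CQ,\label{p2}\\
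\sum_{\rm interfaces}\sup_t\big(|[u]|+|[p]|+|[S-\mathcal S]|+\ee^{k\theta}|[y-\mathcal Y]|\big)\le CQ.\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{pairs}, the pair $(S-\mathcal S,y-\mathcal Y)$ satisfies \eqref{ode} with $B=CQ$. This gives \eqref{p1}. In particular $W\in\mathcal K'$ wherever $z_0\le\underline z$.

Along a $-$ ray, $\theta$ increases at a rate bounded below. Along a $+$ ray, $d\theta/dm\le-1/C$ off $\mathcal R$ and $d\theta/dm\le C$ on $\mathcal R$, so that $\ee^{-k\theta}\le C\frac d{dm}\ee^{-k\theta}+C\mathbf 1_{\mathcal R}$. Hence $\int\ee^{-k\theta}|dm|\le C$ on every ray, and the first bound in \eqref{p2} follows.

The contributions of the $u$- and $p$-components to \eqref{p2} and \eqref{p3} are at most $CQ$ by the definition of $P$. By Lemma \ref{lem:local}(a),(b), the pair $(D^S,D^y)$ satisfies \eqref{ode} with
\[
B=C\Big(\sup|D^p|+Q\sup|D^S|+\sum_{\text{fronts crossing }m}|\sigma|\ee^{-k\theta}\Big).
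\]
Apply \eqref{odeconc}, absorb the middle term and integrate in $m$. This proves \eqref{p2}.

Consider an interface. By \eqref{odeconc}, $|[\mathcal S]|+\ee^{k\theta}|[\mathcal Y]|\le C|[z_0]|$. The last two components of $g$ are $y$ times a smooth function of $(p,S,z_0)$. Expand their jumps by the integral mean value theorem, both for $W$ and for the reference solution. By \eqref{p1}, the two sets of coefficients of the jumps in $S$ and $z_0$ differ by $O(Q\ee^{-k\theta})$, and those of the jumps in $y$ differ by $O(Q)$. The coefficient of $[y]$ in the equation for $[y]$ is at most $-2k$. Therefore $([S-\mathcal S],[y-\mathcal Y])$ satisfies \eqref{ode} with
\[
B=C\big(Q|[z_0]|+\sup|[p]|+Q\sup|[S]|+B_0\big).
\]
The third term accounts for Lemma \ref{lem:local}(d). The term $B_0$ is the size of $[S]$ when the interface is created, plus the sizes of its changes at release times. By Lemma \ref{lem:local}(c),(e) and the variation bound for $W_\rr$, we have $\sum B_0\le CQ$. Now use $|[S]|\le|[S-\mathcal S]|+C|[z_0]|$, absorb, and sum over the interfaces.
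\end{proof}

By the definition of $H$, $|[\mathcal S]|\le c_p|[H(Y_0)]|$. So \eqref{logc} and \eqref{p3} show that the measure $\mu$ with atoms $\mu\{m\}=\sup_t|r(t,m)|$ satisfies
\begin{equation}\label{mu}
\mu(\R_+)\le V/4+CQ .
\end{equation}

\subsection{Bound on the total production}

\begin{lemma}\label{lem:P}
If $V<V_0$ and $\epsilon_2$ is small, then $Q\le C_1(\delta+Q^2)$, where $C_1$ does not depend on $\epsilon_2$.
\end{lemma}

\begin{proof}
We first bound the increments of the defect that do not come from reflections.
\begin{itemize}
\item The initial defect, the variation of $u_\pp$, the term $g^u$ at the piston, and the jumps of $W_\rr$ met by the leading shock contribute $O(\delta)$.
\item The terms $b$ and $b_t$ in Lemma \ref{lem:local}(a) contribute $O(\|\beta\|_{L^1})=O(\delta)$.
\item The first two components of $g_WD$ are $O(\delta\ee^{-k\theta}n)$. At an interface, the first two components of $[g]$ are bounded by
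\[
C\ee^{-k\theta}\Big(|[\alpha]|+\delta\big(|[s]|+|[p]|+|[S]|+\ee^{k\theta}|[y]|\big)\Big).
\]
By \eqref{split}, \eqref{pairs} and Lemma \ref{lem:particle}, these contribute $O(\delta)$.
\item The increments in Lemma \ref{lem:local}(b),(c) and the remainders at release times contribute $O(Q^2)$, by \eqref{split}, \eqref{pairs} and \eqref{p2}.
\end{itemize}

Let $\mathcal B$ be the sum of $\mu\{m\}|\sigma|$ over the reflections at interfaces, plus the sum of $|\sigma|$ over the reflections at the piston and the leading shock. Summing along rays gives $\mathcal B\le CQ$, and shows that the error terms in Lemma \ref{lem:local}(d),(e) total $O(Q^2)$. Hence
\begin{equation}\label{PB}
P\le C\mathcal B+C(\delta+Q^2).
\end{equation}

By \eqref{mu}, Lemma \ref{lem:weights} applies with $\varkappa=|\kappa|$. Give a $\pm$ front at $m$ the \emph{value} $w_\pm(m)|\sigma|$. Define the \emph{yield} of a reflection to be
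\[
w_-^L|\sigma\tanh r|,\qquad w_+^R|\sigma\tanh r|,\qquad w_+(0+)|\sigma|,\qquad w_-^L|\kappa\sigma|
\]
for a $+$ front at an interface, a $-$ front at an interface, the piston and the leading shock, respectively. Let $\mathcal N$ be the total yield. Since $|\tanh r|\le\mu\{m\}$ and $\cosh r\ge1$, Lemma \ref{lem:weights} shows that the value lost in reflections is at least $\mathcal N+\epsilon_1\mathcal B$.

Value is created only at release times, and the released strengths are linear in the defect. Between a reflection and the next release, the sound speeds adjacent to the interface or piston change by $O(h+Q)=O(Q)$. For a reflection at the leading shock they remain within $O(Q)$ of $\bar c$. So the main terms in Lemma \ref{lem:local}(d),(e) create value at most $\mathcal N+CQ\mathcal B$. All other increments create value at most $C(\delta+Q^2)$.

The value lost cannot exceed the value created. Thus $\epsilon_1\mathcal B\le C(\delta+Q^2)$, and \eqref{PB} completes the proof.
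\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:main}]
Take $\epsilon_2\le1/(2C_1)$. Then $Q\le\epsilon_2$ implies $Q\le2C_1\delta$. The function $Q$ is $O(\delta)$ initially and is continuous between events. One event multiplies it by at most a constant and moves the states by $O(Q)$. For small $\epsilon$ we therefore have $Q\le2C_1\delta$ at all times. By \eqref{pairs} and \eqref{p1} the states never leave $\mathcal K$, so the approximations are global.

By \eqref{D}, Lemma \ref{lem:particle} and $\int_0^{X(t)}y\,dm\le C$, the spatial variations behind the shock satisfy
\[
\TV(u,p)\le C\delta,\qquad \TV S\le C(\delta+\|Y_0\|_{BV}),\qquad \TV y\le C .
\]
The Eulerian speed $u_\rr+sv_\rr$ of the shock is within $C\delta$ of $\bar\rs_{\mathfrak b}$ in $BV$. Moreover
\begin{equation}\label{timelip}
|\partial_t(\mathbf u,z)|\big([t,t']\times\R_+\big)\le C(t'-t+h).
\end{equation}
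Each increment of the defect survives for a time at most $h$, so
\begin{equation}\label{dsmall}
\int_0^\infty\|d(t)\|\,dt\le Ch,
\end{equation}
where $\|d\|$ is the total mass. By \eqref{consistent}, rule (1) and \eqref{rare}, the equations, boundary condition and entropy inequality in \eqref{lag} hold on $[0,t]$ up to errors of mass $O(h(1+t))$.

Helly's theorem gives a subsequence along which the solutions and the shock speeds converge almost everywhere. On both sides of the shock $T$ stays away from $T_\ii$, so $\phi(T)$ converges as well. The limit is an entropy solution, and the boundary condition follows from the weak form of $v_t=u_m$ up to $m=0$. Lower semicontinuity of the variation gives \eqref{est1}--\eqref{est2}.
\end{proof}

\section{$L^1$-stability and uniqueness of the limit solution}\label{sec:stab}

Let $U,\tilde U$ be two approximate solutions with parameters at most $h$. Assume that their data obey \eqref{hyp} and that
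\begin{equation}\label{close}
\sup_m|Y_0-\tilde Y_0|\le3\epsilon .
\end{equation}
Fix $0\le t_0<t_1$ and $\bar m>2\bar st_1$. With norms in the variable $m$, put
\[
\cI=\|(U-\tilde U)(t_0)\|_{L^1(0,\bar m+\hat\lambda t_1)}+\|u_\pp-\tilde u_\pp\|_{L^1(t_0,t_1)}+h(1+t_1).
\]

\begin{proposition}\label{prop:stab}
If $\epsilon$ is small, then $\|(U-\tilde U)(t_1)\|_{L^1(0,\bar m)}\le C\ee^{Kt_1}\cI$. Here $K=0$ if $V<V_1$. Otherwise $K$ depends on $Y_0,\tilde Y_0$ but not on $h$.
\end{proposition}

\subsection{Alignment of the leading shocks}
Let $m_0=X(t_0)$. Put $\varsigma=\tilde\tau-\tau$ for $m\ge m_0$, and let $\varsigma$ be linear on $[0,m_0]$ with $\varsigma(0)=0$. Then $|\varsigma'|\le C\epsilon$. Between the two shocks the pressures differ by a fixed amount, so $|X(t_0)-\tilde X(t_0)|+|\varsigma(m_0)|\le C\cI$. We compare $U$ with
\[
\hat U(t,m)=\tilde U(t+\varsigma(m),m)\quad\text{on}\quad \Omega_{t'}=\{t_0<t<t',\ 0<m<X(t)\},\qquad t'\le t_1 .
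\]
Both have the leading shock $m=X(t)$. Their ages agree for $m\ge m_0$, and they differ by at most $C\epsilon(m_0-m)\le C\epsilon\theta$ for $m<m_0$. Thus $y,\hat y\le\ee^{-k\theta}$. By \eqref{p1} and \eqref{close}, also $|v-\hat v|\le C\epsilon$.

We use the notation \eqref{roe} for the pair $(U,\hat U)$. From now on $\zeta$ and $n$ denote the sums, and $\mathcal R$ the union, of the corresponding objects for the two solutions. Define the measures
\[
\nu=\mathbf w_t+(A\mathbf w)_m,\qquad \varpi_i=\partial_ta_i+\partial_m(\lambda_ia_i),\qquad \pi_i=\partial_t|a_i|+\partial_m(\lambda_i|a_i|),
\]
and the nondecreasing function
\[
\cP(t')=\cI+\sum_i|\varpi_i|(\Omega_{t'})+\int_{t_0}^{t'}\Big((|a_+|+|a_-|)(t,0+)+|\mathbf w|(t,X(t)-)\Big)dt .
\]
We write $\cP=\cP(t')$ and $\Omega=\Omega_{t'}$. By \eqref{timelip}, $\|(\mathbf w,\Delta z)(t_0)\|_{L^1}\le C\cI$.

On the leading shock the two states are $\Sigma(s,W_\rr)$ and $\Sigma(\tilde s,\tilde W_\rr)$. Lemma \ref{lem:shock} gives
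\begin{equation}\label{bshock}
\begin{gathered}
|s-\tilde s|+|\mathbf w|\le C(|a_+|+|\Delta W_\rr|),\\
(\hat c+s)|a_-|\le(\Lambda|\kappa|+C\epsilon)(\hat c-s)|a_+|+C|\Delta W_\rr| .
\end{gathered}
\end{equation}
By \eqref{upstream}, $\int|\Delta W_\rr|\,dm\le C\cI+C\epsilon\int|\varsigma'|\,dm$. Since $\varsigma'=1/\tilde s-1/s$ for $m>m_0$, we obtain
\begin{equation}\label{shift}
\int_0^{X(t')}|\varsigma'|\,dm\le C\cP,\qquad \int_{m_0}^{X(t')}|\Delta W_\rr|\,dm\le C(\cI+\epsilon\cP).
\end{equation}

\subsection{Flux estimates}
Consider a front of $U$ or $\hat U$ with speed $\lambda$. This speed differs from the Rankine--Hugoniot speed by $O(h+|\varsigma'|)$. If fronts of $U$ and $\hat U$ overlap, we regard them as two fronts at zero distance. Put $\cF_i=(\lambda_i-\lambda)a_i$. With respect to $dt$, the densities of our measures on the front are $\varpi_i=[\cF_i]$ and $\pi_i=[(\lambda_i-\lambda)|a_i|]$. We claim that
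\begin{equation}\label{signs}
\pi_i\le|\varpi_i|+Ch|\sigma|,\qquad\text{and}\qquad |\cF_i^L|\le|\varpi_i|+|\pi_i|\quad\text{if }a_i^La_i^R<0 .
\end{equation}
If $a_i^La_i^R\ge0$, then $|\pi_i|=|\varpi_i|$. If $a_i^La_i^R<0$, then $|\pi_i|=|\cF_i^R+\cF_i^L|$, which gives the second claim. In this case the inequality $\pi_i\le|\varpi_i|$ can fail only when $\lambda_i^L<\lambda<\lambda_i^R$. The front then belongs to the family $i$. Since $\hat c$ increases with the pressure and decreases with the volume of either state, we must have $\sigma<0$. Both $\lambda_i-\lambda$ and $a_i$ change sign across the front, so both are $O(|\sigma|)$. Hence $\pi_i\le C\sigma^2\le Ch|\sigma|$ by \eqref{rare}. Away from the fronts, including on interfaces, we have $|\pi_i|\le|\varpi_i|$.

\begin{lemma}\label{lem:flux}
For every ray of $U$ or $\hat U$, restricted to $\Omega$,
\[
\|\mathbf w(t')\|_{L^1}+\iint_\Omega\ee^{-k\theta}|\mathbf w|+\int_{\rm ray}\sum_i|\cF_i^L|\,dt\le C\cP .
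\]
\end{lemma}

\begin{proof}
Extend the field $(|a_i|,\lambda_i|a_i|)$ by zero outside $\Omega$. Its divergence has integral zero, and by \eqref{signs} the positive part has mass at most $C\cP$. So the whole divergence has mass at most $C\cP$. In particular $\|\mathbf w(t')\|_{L^1}+|\pi_i|(\Omega)\le C\cP$. The divergence of the extended field $(a_i,\lambda_ia_i)$ then also has mass at most $C\cP$. By the divergence theorem, the flux of either field through either side of a Lipschitz arc $m=m(t)$ is at most $C\cP$ in modulus.

For particle lines this gives $\int|a_\pm|\,dt\le C\cP$, and hence $\iint_{m\in\mathcal R}|a_+|\le C\cP$. The curves $\theta=\text{const}$ have speed $s$. On them $\lambda_--s$ and $\lambda_0-s$ are negative, and $\lambda_+-s$ is positive off $\mathcal R$, all uniformly. So on each such curve
\[
\int|\mathbf w|\,dm\le C\cP+C\int_{\mathcal R}|a_+|\,dm .
\]
Integration against $\ee^{-k\theta}d\theta$ gives the second bound.

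Now take a $+$ ray of $U$. The families $0$ and $-$ cross it transversally, so $\int(|a_0|+|a_-|)\,dt\le C\cP$ on both sides. For the remaining family, the monotonicity of $\hat c$ gives
\[
\hat c(U^L,\hat U)-\hat c(U^L,U^R)=-k_1\Delta p^R+k_2\Delta v^R
\]
with bounded $k_1,k_2>0$. By \eqref{roe}, $\Delta p=\frac12\hat c^{3/2}(a_++a_-)$ and $\Delta v=-\Delta p/\hat c^2+O(|a_0|)$. Hence, for some $k_3>0$,
\[
\cF_+^L=-k_3a_+^La_+^R+O\big(|a_0^R|+|a_-^R|+h+|\varsigma'|\big).
\]
Use this formula where $a_+^La_+^R\ge0$ and \eqref{signs} elsewhere. Together with \eqref{shift}, it shows that the positive part of $\cF_+^L$ has integral at most $C\cP$. Since also $|\int\cF_+^L\,dt|\le C\cP$, we get $\int|\cF_+^L|\,dt\le C\cP$. For the other three kinds of rays only the fixed sign of $k_3$ may change, and the argument is the same.
\end{proof}

\subsection{Estimate of the sources}
Let $Z=\iint_\Omega\zeta\ee^{-k\theta}|\mathbf w|$ and
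\[
\Xi(t)=\sup_{m<X(t)}(|\beta|+|\tilde\beta|)\ee^{-k\theta}.
\]
By \eqref{split},
\begin{equation}\label{Xi}
\int_0^\infty\Xi\,dt\le C\sum_{j\ge0}\sup_{[j,j+1]}(|\beta|+|\tilde\beta|)\le C\big(\|(\beta,\tilde\beta)\|_{L^1}+\TV(\beta,\tilde\beta)\big)\le C .
\end{equation}
Put
\[
\mathcal E=\cI+\epsilon\cP+\int_{t_0}^{t'}\Xi(t)\cP(t)\,dt .
\]
Since $\zeta\le C\epsilon+|\beta|+|\tilde\beta|$, Lemma \ref{lem:flux} gives $Z\le C\mathcal E$. From $\partial_t|\Delta z|\le-2k|\Delta z|+C\zeta\ee^{-k\theta}|\mathbf w|$ we then obtain
\begin{equation}\label{dz}
\|\Delta z(t')\|_{L^1}+\iint_\Omega|\Delta(\phi z)|\le C\mathcal E .
\end{equation}
The shift adds the term $\varsigma'\partial_tF(\hat U)$ to the equation for $\hat U$. The flux $F$ depends only on $(u,p)$, so by \eqref{pairs} and \eqref{shift} this term has mass at most $C\epsilon\cP$. Therefore $|\nu|(\Omega)\le C\mathcal E$.

Where both solutions are Lipschitz, $\varpi_i=\mathbf l_i\nu+(\partial_t\mathbf l_i)\mathbf w+(\partial_m\mathbf l_i)A\mathbf w$. By \eqref{D},
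\[
|\varpi_i|\le C|\nu|+C\zeta\ee^{-k\theta}|\mathbf w|+Cn(m)(|a_+|+|a_-|).
\]
The last term has integral at most $C\epsilon\cP$, by \eqref{p2} and the flux bound on particle lines. On a front,
\[
|\varpi_i|=\big|\mathbf l_i^R\nu+[\mathbf l_i](A^L-\lambda)\mathbf w^L\big|\le C|\nu|+C|\sigma|\sum_j|\cF_j^L| .
\]
The rays have total weight at most $C\epsilon$, so by Lemma \ref{lem:flux} the last term also contributes at most $C\epsilon\cP$. We have proved that
\begin{equation}\label{offint}
\sum_i|\varpi_i|(\Omega\setminus\text{interfaces})\le C\mathcal E .
\end{equation}

\subsection{Reflections and conclusion}
On an interface $\varpi_0=0$, while $[\Delta u]$ and $[\Delta p]$ are differences of defects. Put $j_\pm=\hat ca_\pm$ and $\hat r=\frac12[\log\hat c]$. Up to errors whose total integral is $O(\cI)$ by \eqref{dsmall},
\begin{equation}\label{scatter}
j_+^R=\frac{j_+^L}{\cosh\hat r}-j_-^R\tanh\hat r,\qquad j_-^L=\frac{j_-^R}{\cosh\hat r}+j_+^L\tanh\hat r .
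\end{equation}
Let $\mu$ now have the atoms $\sup_t|\hat r|$. Since $|v-\hat v|\le C\epsilon$, we have $|[\log\langle v\rangle]|\le(\frac12+C\epsilon)(|[\log v]|+|[\log\hat v]|)$. By \eqref{p3}, for every interval $I$,
\begin{equation}\label{mu2}
\mu(I)\le\tfrac18\big(\TV_IH(Y_0)+\TV_IH(\tilde Y_0)\big)+C\epsilon\le V/4+C\epsilon .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Suppose first that $V<V_1$. Take the weights of Lemma \ref{lem:weights} with $\varkappa=\Lambda|\kappa|$, and integrate over $\Omega$ the divergence of the field
\[
\big(w_+|a_+|+w_-|a_-|,\ \ w_+|j_+|-w_-|j_-|\big).
\]
By \eqref{scatter}, an interface contributes at most $-\epsilon_1\mu\{m\}(|j_+^L|+|j_-^R|)$, up to the errors just mentioned. The inflow at the piston is at most $-\epsilon_1|j_-|+C|\Delta u|$. By \eqref{bshock}, the inflow at the leading shock is at most $-|a_+|/C+C|\Delta W_\rr|$. With \eqref{shift} and \eqref{offint}, this gives
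\[
\int_{t_0}^{t'}\Big(\sum_{m<X(t)}\mu\{m\}(|j_+^L|+|j_-^R|)+|a_-|(t,0+)+|a_+|(t,X(t)-)\Big)dt\le C\mathcal E .
\]
By \eqref{scatter}, the sum controls $\varpi_\pm$ on the interfaces. The boundary conditions control the remaining traces in $\cP$. Hence $\cP\le C\mathcal E$. For small $\epsilon$ we absorb the term $\epsilon\cP$. Gronwall's lemma and \eqref{Xi} then yield $\cP(t_1)\le C\cI$.

If $V_1\le V<V_0$, choose $m_*>0$ such that $H(Y_0)$ and $H(\tilde Y_0)$ have variation at most $V_1/2$ on $(0,3m_*)$. Subtract from the angle $\psi$ in \eqref{psi} the continuous function that equals $0$ on $[0,m_*]$, equals $\pi/4$ on $[2m_*,\infty)$, and is linear in between. For small $\lambda$ and $\epsilon$, independent of $m_*$, \eqref{mu2} keeps the new angle in a fixed compact subset of $(0,\frac\pi2-\arctan(\Lambda|\kappa|))$. All the inequalities of Lemma \ref{lem:weights} persist. The derivative of the weights adds $Cm_*^{-1}\int_{t_0}^{t'}\cP\,dt$ to $\mathcal E$. We get $\cP(t_1)\le C\ee^{Kt_1}\cI$ with $K=C/m_*$.

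Lemma \ref{lem:flux} and \eqref{dz} now bound $(U-\hat U)(t_1)$ on $(0,X(t_1))$. By \eqref{timelip} and \eqref{shift}, undoing the shift costs at most $C\cP(t_1)$. The interval between the two shocks has length at most $C\cP(t_1)$, and the region ahead of both is covered by \eqref{upstream}.
\end{proof}

\begin{proof}[Proof of uniqueness and stability in Theorem \ref{thm:main}]
Apply Proposition \ref{prop:stab} with $t_0=0$ to two approximations of the same data. It shows that the whole family converges as $h\to0$, independently of the choices made in the construction. For two sets of data with $\sup_m|Y_0-\tilde Y_0|\le2\epsilon$, let $h\to0$ and then $\bar m\to\infty$. Together with \eqref{equiv}, this gives \eqref{lip} for every $t_0$, with the factor $\ee^{Kt}$ when $V\ge V_1$.

For arbitrary data and $t_0=0$, interpolate $U_0^E$, $u_\pp$ and $H(Y_0)$ linearly, in the coordinate $m$. The bounds on the variation of $H(Y_0)$ are preserved by convexity. Since $H$ is bi-Lipschitz, the interpolated data have size at most $C\epsilon$, which is admissible after $\epsilon$ is decreased. Divide the path into steps so short that the previous case applies, and add the estimates.
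\end{proof}

\section{Optimality of the two thresholds}\label{sec:sharp}

We place thin pockets of reactant next to the piston. After they have burnt, a rapidly oscillating wave is made to travel back and forth between this layer and the leading shock.

\subsection{Reflection by a burnt layer}
Let $N$ be large and even, and define $Y_N$ by $H(Y_N)=V/N$. For $0<\mathsf m_1<\dots<\mathsf m_N<1$, let $\mathsf Y$ equal $Y_N$ on $(\mathsf m_1,\mathsf m_2)\cup(\mathsf m_3,\mathsf m_4)\cup\cdots$ and $0$ elsewhere. Then $\TV H(\mathsf Y)=V$. Let $\mathsf c(t,\mathsf m)$ be the sound speed at pressure $\bar p$ and temperature $\mathcal T(t;\mathsf Y(\mathsf m))$. Choose the points $\mathsf m_i$ so that the travel times $x_i=\int_0^{\mathsf m_i}d\mathsf m/\mathsf c(\infty,\mathsf m)$ are linearly independent over the countable field $\mathbb Q(\Lambda)$.

For $\omega\in\R$ and $0\le t\le\infty$, solve
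\begin{equation}\label{helm}
\partial_{\mathsf m}\Psi_1=\ii\omega\Psi_2,\qquad \partial_{\mathsf m}\Psi_2=\ii\omega\Psi_1/\mathsf c^2,\qquad (\Psi_1,\Psi_2)|_{\mathsf m=0}=(1,0).
\end{equation}
For $\mathsf m\ge1$ we have $\Psi_1\pm\bar c\Psi_2=A_\pm(t,\omega)\ee^{\pm\ii\omega\mathsf m/\bar c}$. Since $\Psi_1$ is real and $\Psi_2$ is imaginary, $A_-=\overline{A_+}\ne0$. Put
\[
R(t,\omega)=A_-/A_+,\qquad \mathcal M_n(\omega)=\prod_{j=0}^{n-1}R(\infty,\Lambda^{-j}\omega).
\]
Note that $R(t,\omega)\to R(\infty,\omega)$ as $t\to\infty$, and that $R(t,-\omega)=\overline{R(t,\omega)}$.

\begin{lemma}\label{lem:layer}
The function $\mathcal M_n$ is an absolutely convergent sum $\sum_\lambda b_\lambda\ee^{\ii\lambda\omega}$. Its norm $\|\mathcal M_n\|=\sum|b_\lambda|$ satisfies
\[
\liminf_{N\to\infty}\|\mathcal M_n\|\ge\tan^n\frac{\pi+V}4,
\]
where the right side means $+\infty$ if $V\ge\pi$.
\end{lemma}

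\begin{proof}
Let $x$ be the travel time from $0$ to $\mathsf m$. The ratio $\mathsf q=\ee^{2\ii\omega x}(\Psi_1-\mathsf c\Psi_2)/(\Psi_1+\mathsf c\Psi_2)$ starts at $1$ and is constant in each layer. By the computation that gave \eqref{scatter}, it changes at $\mathsf m_i$ by the map
\[
\mathsf F_{\mathsf w}(\mathsf q)=\frac{\mathsf q+\mathsf w}{1+\bar{\mathsf w}\mathsf q},\qquad \mathsf w=\pm\mathsf r\,\ee^{2\ii\omega x_i},\qquad \mathsf r=\tanh\Big(\frac14\log\frac{T_b(Y_N)}{\bar T_\rl}\Big).
\]
By \eqref{Hbound}, $N\mathsf r\to V/4$. Up to a factor $\ee^{\ii\lambda_0\omega}$, which does not affect the norm,
\[
\mathcal M_n=\prod_{j<n}\mathsf F_{\mathsf w_{Nj}}\circ\dots\circ\mathsf F_{\mathsf w_{1j}}(1),\qquad \mathsf w_{ij}=\pm\mathsf r\,\ee^{2\ii\Lambda^{-j}x_i\omega}.
\]
This is a smooth function of finitely many phases, so its series converges absolutely.

Regard the mean value in $\omega$ as an expectation. By the choice of the $x_i$, the rows $\mathsf w_i=(\mathsf w_{ij})_{j<n}$ are independent. For each $i$, the $2n$ exponentials $\ee^{\pm2\ii\Lambda^{-j}x_i\omega}$ are orthonormal and have mean zero. Fix $l\ge0$. Select rows $i_1<\dots<i_l$ and one of the $2n$ exponentials in each. Different selections have different products, and we compute the coefficient of such a product in $\mathcal M_n$.

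By independence, the coefficient is unchanged if, for each selected row in turn, we subtract the value obtained by setting that row equal to zero. By Taylor's formula, the resulting difference is the mixed derivative in the selected rows at zero, applied to those rows, plus $O(\mathsf r^{l+1})$. This is uniform in the selection and in $N$, because $N\mathsf r$ is bounded and so all partial compositions lie in a compact set of M\"obius maps of the circle.

A composition over consecutive unselected rows is represented by a product of the independent matrices $\left(\begin{smallmatrix}1&\mathsf w\\ \bar{\mathsf w}&1\end{smallmatrix}\right)$. This product has mean $I$ and variance $O(N\mathsf r^2)=o(1)$. With an error $o(\mathsf r^l)$, we may therefore replace these compositions by the identity. At $\mathsf w=0$ we have $\partial_{\mathsf w}\mathsf F=1$ and $\partial_{\bar{\mathsf w}}\mathsf F=-\mathsf q^2$. By orthonormality, the modulus of the coefficient is
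\[
\mathsf r^l\Big(\mathcal L_1\cdots\mathcal L_l\,(\mathsf q_0\cdots\mathsf q_{n-1})\big|_{\mathsf q_0=\dots=\mathsf q_{n-1}=1}+o(1)\Big).
\]
Here each operator is $\partial_{\mathsf q_j}$ or $\mathsf q_j^2\partial_{\mathsf q_j}$, according to the exponential selected in the corresponding row.

Put $\mathcal L=\sum_j(1+\mathsf q_j^2)\partial_{\mathsf q_j}$. Summing over all selections, and then over $l$, we find
\[
\liminf_{N\to\infty}\|\mathcal M_n\|\ge\sum_{l\ge0}\frac{(V/4)^l}{l!}\,\mathcal L^l(\mathsf q_0\cdots\mathsf q_{n-1})\big|_{\mathsf q_0=\dots=\mathsf q_{n-1}=1}.
\]
This is the Taylor series of $\tan^n(\frac\pi4+x)$ evaluated at $x=V/4$. Its coefficients are nonnegative, and it diverges for $x\ge\pi/4$.
\end{proof}

Let $\varkappa=|\kappa|$ in case (i) of Theorem \ref{thm:sharp}, and $\varkappa=\Lambda|\kappa|$ in case (ii). The hypothesis says that $V\ge\pi$ or $\varkappa\tan\frac{\pi+V}4\ge1$. By choosing first $n$ and then $N$, we can therefore make
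\begin{equation}\label{amp}
\mathcal A=\sum_{j=1}^n\varkappa^{j-1}\|\mathcal M_j\|
\end{equation}
as large as we please. If $\varkappa=0$, the sum is $\|\mathcal M_1\|$.

Let $\mathcal M_j$ act on periodic functions as a Fourier multiplier, that is, as a sum of translations with coefficients $b_\lambda$. Let $\mathbb E$ denote the mean over a period. There is a real periodic trigonometric polynomial $G_0$ with
\begin{equation}\label{signal}
\mathbb EG_0=0,\qquad \mathbb E|G_0|=1,\qquad \mathbb E|\mathcal M_jG_0|\ge\tfrac12\|\mathcal M_j\|\quad(1\le j\le n).
\end{equation}
To obtain it, take a narrow bump, subtract its translate by half of a long period, periodize, normalize, and approximate uniformly. In case (i) let $G$ be the primitive of $G_0$ with mean zero. In case (ii) let $G=G_0$.

\subsection{The data and an energy estimate}
Let $I=(\xi_0,\xi_0+1)$, where $\xi_0$ is large and in particular $\xi_0+1<\Lambda\xi_0$. Let $0\le\varrho\in C_c^\infty(I)$ have integral one. We shall let $\ell\to0$, with $\mathsf a=\ell^{5/4}$. The initial data are $u_0=0$, $p_0=\bar p_\rr$ and
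\[
Y_0=\mathsf Y(m/\ell),\qquad v_0=\bar v_\rr+\mathsf a\,\varrho(\xi)G(\xi/\ell),\qquad \xi=m(1/\bar s+1/\bar c).
\]
Define a reference flow, marked by $*$, with pressure $\bar p$ and
\[
T_*=\mathcal T(t;Y_0(m)),\qquad z_*=c_p\big(T_b(Y_0(m))-T_*\big),\qquad u_*=\bar u-\int_m^\infty\partial_tv_*\,dm' .
\]
For $m>\ell$ it is the background state. Let the piston make room for the expanding gas by taking $u_\pp(t)=u_*(t,0)$. Then $\|u_\pp-\bar u\|_{BV}+\|Y_0\|_{L^1}=O(\ell)$. Consequently
\begin{equation}\label{datasize}
\limsup_{\ell\to0}\frac{\ell\delta}{\mathsf a}\le C\,\mathbb E|G'|,\qquad \limsup_{\ell\to0}\frac{\|v_0-\bar v_\rr\|_{L^1}}{\mathsf a}\le C\,\mathbb E|G| ,
\end{equation}
with $C$ depending only on the background. In particular \eqref{hyp} holds for small $\ell$.

Suppose that these data have entropy solutions satisfying \eqref{est1}--\eqref{est2}, with leading shock $m=X(t)$. Fix $t_*>\Lambda^n(\xi_0+1)/(1-M_\rl)$. Below, the constants in $O(\cdot)$ and $C_*$ may depend on everything except $\ell$. We use the relative entropy method; see \cite{LV} for its use with extremal shocks.

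Ahead of the shock there is no reaction. The relative entropy
\[
\eta_\rr=e-e_0+\bar p_\rr(v-v_0)-T_0(S-S_0)+\tfrac12u^2
\]
satisfies $\partial_t\eta_\rr+((p-\bar p_\rr)u)_m\le0$ there. Its flux is at most $(\bar c_\rr+o(1))\eta_\rr$ in modulus, while $\dot X=\bar s+o(1)$. Hence the gas ahead of the shock remains in its initial state.

Behind the shock put $\check p=p-\bar p$, $\check u=u-u_*$ and
\[
\eta=e-e_*+\bar p(v-v_*)-T_*(S-S_*)+\tfrac12\check u^2+(z-z_*)^2\asymp|U-U_*|^2 .
\]
The conservation laws give
\begin{equation}\label{enid}
\big(e+\bar pv+\tfrac12\check u^2\big)_t+(\check p\check u)_m=\phi z-\check p\,\partial_tv_*-\check u\,\partial_tu_* .
\end{equation}
With the entropy inequality, this yields
\[
\eta_t+(\check p\check u)_m\le\phi z\Big(1-\frac{T_*}T\Big)-(S-S_*)\partial_tT_*-\check p\,\partial_tv_*-\check u\,\partial_tu_*+C_*\eta .
\]
The first three terms on the right cancel to first order in $U-U_*$. This follows from $c_p\partial_tT_*=\phi(T_*)z_*$, $\bar pv_*=(\gamma-1)c_vT_*$ and $dS=c_p\,dT/T-(\gamma-1)c_v\,dp/p$. Also $\partial_tu_*=O(\ell)\mathbf 1_{m<\ell}$. So the right side is at most $C_*(\eta+\ell^2\mathbf 1_{m<\ell})$.

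The flux vanishes at the piston. The trace at the shock is given by \eqref{RH} with $s=\dot X$. By the last inequality of Lemma \ref{lem:shock}, it satisfies
\[
\dot X\eta-\check p\check u\le-|\dot X-\bar s|^2/C_*+C_*|v_0(X)-\bar v_\rr|^2+C_*\ell^2\mathbf 1_{X<\ell}.
\]
Gronwall's lemma gives, for $t\le t_*$,
\begin{equation}\label{energy}
\int_0^{X(t)}\eta\,dm+\int_0^t|\dot X-\bar s|^2dt'\le C_*\Big(\ell^3+\int_0^{X(t)}|v_0-\bar v_\rr|^2dm\Big)=O(\mathsf a^2).
\end{equation}
In particular $X(t)-\bar st=O(\mathsf a)=o(\ell)$.

\subsection{Propagation of the oscillations}
Define the normalized traces
\[
J_\pm(\xi)=\mathsf a^{-1}(\check p\pm\bar c\check u)(t,X(t)-),\qquad t=\xi/(1\mp M_\rl).
\]
They are bounded in $L^2$ by \eqref{energy}. Pass to a subsequence along which $J_\pm\ee^{-\ii\omega\xi/\ell}\rightharpoonup\hat J_\pm(\xi,\omega)$ for the countably many frequencies used below.

For $X(t)>\ell$, the Rankine--Hugoniot conditions give
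\[
\check p-\bar c\check u=\kappa(\check p+\bar c\check u)+\kappa_0(v_0-\bar v_\rr)
\]
up to quadratic terms. Here $\kappa_0\ne0$, because at fixed pressures $u^2$ is proportional to $v_\rr$. If $\hat G(\omega)$ denotes the Fourier coefficients of $G$, it follows that
\begin{equation}\label{rel1}
\hat J_-(\xi,\omega)=\kappa\hat J_+(\xi/\Lambda,\Lambda\omega)+\kappa_0\varrho(\xi)\hat G(\omega).
\end{equation}

\begin{lemma}\label{lem:rel2}
For almost every $\xi\in(0,(1-M_\rl)t_*)$ we have $\hat J_+(\xi,\omega)=R(\xi,\omega)\hat J_-(\xi,\omega)$.
\end{lemma}

\begin{proof}
Insert $e+\bar pv=(\check pv+\gamma\bar pv)/(\gamma-1)$ and $v_t=\check u_m+\partial_tv_*$ into \eqref{enid}. Together with the momentum equation, this gives
\begin{equation}\label{lin}
\begin{aligned}
\big(\check p/c_*^2+O(\eta)\big)_t+\Big(\check u+\frac{\gamma-1}{\gamma\bar p}\check p\check u\Big)_m&=O(\sqrt\eta)\mathbf 1_{m<\ell},\\
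\check u_t+\check p_m&=O(\ell)\mathbf 1_{m<\ell}.
\end{aligned}
\end{equation}
Take $\mathsf h\in C_c^\infty(0,(1-M_\rl)t_*)$, and define Lipschitz test functions by
\begin{align*}
(\psi_1,\psi_2)&=\mathsf h(t)\ee^{-\ii\omega t/\ell}(\Psi_1,\Psi_2)(t,m/\ell)&&\text{for }m\le\ell,\\
\psi_1\pm\bar c\psi_2&=(\mathsf hA_\pm)\big(t\mp(m-\ell)/\bar c\big)\,\ee^{-\ii\omega(t\mp m/\bar c)/\ell}&&\text{for }m\ge\ell.
\end{align*}
They are bounded, their gradients are $O(1/\ell)$, and $\psi_2(t,0)=0$. By \eqref{helm}, both $\partial_t\psi_1/c_*^2+\partial_m\psi_2$ and $\partial_t\psi_2+\partial_m\psi_1$ are $O(1)\mathbf 1_{m<\ell}$.

Test the two equations \eqref{lin} with $\psi_1$ and $\psi_2$ in the region behind the shock, and add. There is no contribution from the piston. By \eqref{energy}, the error terms total $O(\mathsf a^2/\ell+\mathsf a\sqrt\ell+\ell^2)=o(\mathsf a)$. In the boundary integral along the shock, we may replace $\dot X$ by $\bar s$, and $X(t)$ by $\bar st$ in the test functions, with a further error $O(\mathsf a^2/\ell)$. What remains is
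\[
\int J_+A_+\mathsf h\,\ee^{-\ii\omega\xi/\ell}d\xi=\int J_-A_-\mathsf h\,\ee^{-\ii\omega\xi/\ell}d\xi+o(1).
\]
Since $\mathsf h$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Before the shock meets the oscillations of $v_0$, the right side of \eqref{energy} is $O(\ell^3)=o(\mathsf a^2)$. So $\hat J_-=0$ for $\xi<\xi_0$, and by Lemma \ref{lem:rel2} the same holds for $\hat J_+$. Apply \eqref{rel1} and Lemma \ref{lem:rel2} alternately. For $1\le j\le n$, the weak limit of $J_+(\Lambda^{j-1}\xi)\ee^{-\ii\omega\xi/\ell}$ on $I$ is
\[
\kappa_0\kappa^{j-1}\varrho(\xi)\hat G(\omega)\prod_{i=0}^{j-1}R(\Lambda^i\xi,\Lambda^{-i}\omega).
\]
We fix $\xi_0$ so large that the product is sufficiently close to $\mathcal M_j(\omega)$ for the finitely many frequencies of $G$. Test against functions $\mathsf h(\xi)\mathsf g(\xi/\ell)$, where $\mathsf h\in C_c^\infty(I)$ and $\mathsf g$ is a trigonometric polynomial with the period of $G$, both with values in $[0,1]$. In case (i), test against their derivatives instead. By \eqref{signal}, and since $\mathcal M_jG_0$ has mean zero, we obtain
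\begin{align}
\liminf_{\ell\to0}\ \ell\,\TV_{\Lambda^{j-1}I}J_+&\ge\tfrac18|\kappa_0|\varkappa^{j-1}\|\mathcal M_j\|&&\text{in case (i)},\label{low1}\\
\liminf_{\ell\to0}\int_{\Lambda^{j-1}I}\max(J_+,0)\,d\xi&\ge\tfrac18|\kappa_0|\varkappa^{j-1}\|\mathcal M_j\|&&\text{in case (ii)}.\label{low2}
\end{align}
The intervals $\Lambda^{j-1}I$ are disjoint. At the corresponding times the state ahead of the shock is $\bar U_\rr$, so the trace behind it is a fixed smooth function of the shock speed.

In case (i), summing \eqref{low1} gives $\liminf(\ell/\mathsf a)\TV\dot\chi_\rs\ge\mathcal A/C$. By \eqref{est1} and \eqref{datasize}, $\mathcal A\le CC_0$, where $C$ depends only on the background. This is false once \eqref{amp} has been made large enough.

In case (ii), the trace on these intervals satisfies $S-\bar S=\mathsf aJ_+S'/(p'+\bar cu')+O(\mathsf a^2J_+^2)$, with $S'>0$. The entropy does not decrease along particle lines. So summing \eqref{low2} gives
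\[
\liminf_{\ell\to0}\ \mathsf a^{-1}\int_\ell^{X(t_*)}\max\big(S(t_*,m)-\bar S,0\big)\,dm\ge\mathcal A/C .
\]
Let $\tilde U$ be a solution satisfying \eqref{est1}--\eqref{est2} for the same $Y_0$ and $u_\pp$, but with $v_0\equiv\bar v_\rr$. For it, \eqref{energy} gives $\|\tilde S(t_*)-\bar S\|_{L^1(\ell,\tilde X(t_*))}=O(\ell^{3/2})=o(\mathsf a)$, and ahead of its shock $\tilde S<\bar S$. Now \eqref{lip}, \eqref{equiv} and \eqref{datasize} imply $\mathcal A\le CL$, where $C$ depends on $C_0$ and $V$ but not on $n$, $N$, $G$ or $\xi_0$. This is again false for large $\mathcal A$.

Finally, $\sup Y_0=Y_N$ and $\|Y_0\|_{L^1}=O(\ell)$ can be made arbitrarily small.
\end{proof}

\end{document}
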